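\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\bM}{\overline{\mathscr{M}}}
\newcommand{\gp}{\mathrm{gp}}
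\newcommand{\logpt}{*_{\log}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\KN}{KN}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}

\title{Ordinary morphisms, a logarithmic interval, and little disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont, Panzer and Pym realized the little $2$-disks operad as an operad of log schemes over the integers, using virtual morphisms for the compositions. We show that virtual morphisms can be dispensed with. In every even dimension, the little disks operad is the Kato--Nakayama realization, up to weak equivalence, of a strict operad of projective, ideally smooth log schemes over $\ZZ$ whose structure maps are morphisms in the classical sense. The main ingredient is a reducible log scheme that plays the role of the interval in the Boardman--Vogt construction.

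We also prove two obstructions. In dimension two, no such model consists of Deligne--Faltings log structures on smooth varieties. In any even dimension, no model consists of smooth schemes with good reduction at a prime.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Beilinson \cite{Bei} and Morava \cite{Mor} raised the question of whether the little disks operad comes from algebraic geometry. Its spaces have the homotopy types of configuration varieties, but its compositions insert one configuration into another at a very small scale, and this is not an algebraic operation. Logarithmic geometry has provided several answers:
\begin{itemize}
\item Vaintrob \cite{Vai} modelled the \emph{framed} little $2$-disks by log schemes and ordinary morphisms.
\item Dupont--Panzer--Pym \cite[Theorem 1.3]{DPP} modelled the unframed little $2$-disks by an operad of ideally smooth log schemes over $\ZZ$. Its compositions are \emph{virtual} morphisms in the sense of Howell \cite{How}.
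\item Lindstr\"om \cite{Lin} extended both constructions to every even dimension. He obtained the $S^1$-framed operad with ordinary morphisms, and the unframed one with virtual morphisms.
\item Boavida de Brito--Horel--Kosanovi\'c \cite{BHK} treated the unframed case with ordinary morphisms, by replacing the operad with a functor on a category of forests.
\end{itemize}
Thus each treatment of the unframed operad either enlarges the class of morphisms or weakens the notion of operad. There is a clear reason for this. If a configuration of size $t''$ is inserted into one of size $t'$, the parameter measuring the degeneration is the ratio $t''/t'$. This ratio lies in the group generated by $t'$ and $t''$, but not in the monoid, and ordinary morphisms must respect monoids.

We show that this difficulty comes from the choice of spaces, and that neither concession is needed.

\subsection{Little disks with ordinary morphisms}
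Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is an operad $X_d$ in the category of fs log schemes over $\ZZ$ and ordinary morphisms, with the following properties.
\begin{enumerate}
\item Each $X_d(A)$ is ideally smooth, and its underlying scheme is reduced and projective over $\ZZ$.
\item The topological operad $\KN(X_d)$ is weakly equivalent to the little $2d$-disks operad.
\item The group scheme $\GL_d$ acts on $X_d$ by operad automorphisms, and the equivalence in \textup{(2)} is $U(d)$-equivariant.
\end{enumerate}
\end{theorem}

For $d=1$, this places the operad of \cite{DPP}, up to weak equivalence, in the classical category of log schemes. The base ring, projectivity and ideal smoothness are all retained. Constructions on log schemes can therefore be applied to a strict model of little disks without first being extended to virtual morphisms. Taking a semidirect product gives framed versions.

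\begin{corollary}\label{cor:framed}
The $U(d)$-framed little $2d$-disks operad, including its identity operation, is modelled by an operad of quasi-projective, ideally smooth log schemes over $\ZZ$ with ordinary morphisms.
\end{corollary}

We describe the underlying configuration spaces in coordinates in Section~\ref{sec:conf}. In Section~\ref{sec:interval} we construct a log scheme $I$ that joins a point where $t''=t'$ to a point where $t'$ and $t''$ are independent, in such a way that $t'$ and $t''$ stay in the monoid throughout. In Section~\ref{sec:operad} we attach a copy of $I$ to every possible cluster of points. This does not change the homotopy type, and it makes room for ordinary compositions.

\subsection{Obstructions to simpler models}
The schemes underlying $X_d(A)$ are reducible when $|A|\ge3$. In Section~\ref{sec:obstructions} we show that neither their singularities nor their log structures can simply be removed.

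\begin{theorem}\label{thm:obstructions}
The following statements hold.
\begin{enumerate}
\item Let $P$ be an operad of fs log schemes of finite type over $\CC$ with ordinary morphisms, such that $\KN(P)$ is weakly equivalent to the little $2$-disks operad. Then $P(3)$ is not the Deligne--Faltings log scheme of a smooth separated variety with a strict normal crossing divisor and a split vector bundle.
\item Let $n\ge2$ be even and let $p$ be a prime. Let $P$ be an operad of schemes over $\ZZ_{(p)}$, each the complement of a relative normal crossing divisor in a smooth proper $\ZZ_{(p)}$-scheme. Then $P(\CC)$ is not weakly equivalent to the little $n$-disks operad.
\end{enumerate}
\end{theorem}

The class of log schemes in (1) contains all smooth varieties, as well as the spaces used in \cite{Vai,DPP,Lin}. So virtual morphisms are indeed necessary within that class, whichever model one chooses.

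\subsection{Open questions and relations to other works}

\subsubsection{The Boardman--Vogt construction}
The idea of rectifying an operadic structure by giving each edge of a tree a length in an interval is due to Boardman--Vogt \cite{BV}. Two features are particular to our setting. The interval lies over a log point, whose coordinate is supplied by the enclosing cluster. Also, every cluster carries an interval, whether or not it has degenerated; this is what keeps the result ideally smooth.

\subsubsection{Odd dimensions}
We do not know whether the analogue of Theorem~\ref{thm:main} holds in odd dimensions $n\ge3$. Proposition~\ref{prop:odd} shows that this is a question of a different kind: an ideally smooth model with ordinary morphisms would contain an equivalent operad of smooth varieties with no log structure.

\subsection*{Conventions and notation}
Operads are symmetric and indexed by finite sets. As in \cite{DPP}, they have no nullary operations. Except in Corollary~\ref{cor:framed}, the operads we construct are a point in arity one. Partial compositions are written $\circ_B\colon P(A/B)\times P(B)\to P(A)$, where $A/B$ is obtained by collapsing $B\subset A$ to one element. A weak equivalence of topological operads is a zigzag of aritywise weak homotopy equivalences.

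Morphisms of log schemes are ordinary unless we say otherwise. We write $\cM$ for the sheaf of monoids, $\bM=\cM/\cO^\times$, and $\KN$ for the Kato--Nakayama space \cite{KN} of the base change to $\CC$. Following \cite{DPP}, a \defn{phantom} is a section of $\cM$ whose image in $\cO$ is zero. A phantom on $S$ is the same thing as a morphism from $S$ to the log point $\logpt=\Spec(t^\NN\to\ZZ,\ t\mapsto0)$. A log scheme over a ring $R$ is \defn{ideally smooth} if \'etale locally it has a strict smooth morphism to $\Spec(M\to R[M]/(J))$, where $M$ is an fs monoid and $J\subset M$ is an ideal.

\section{Configurations and their scales}\label{sec:conf}

The spaces in this section are known. They are the spaces of Chen--Gibney--Krashen \cite{CGK}, which are wonderful models in the sense of \cite{DCP}. We construct them directly over $\ZZ$, in the coordinates that we need. Fix $d\ge1$ and a finite set $A$ with $|A|\ge2$.

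\subsection{Clusters}
A \defn{cluster} is a proper subset of $A$ with at least two elements. Let $\cC$ be the set of clusters. Two clusters \defn{overlap} if they are neither disjoint nor comparable, and $\cN\subset\cC$ is \defn{nested} if no two of its members overlap.

Let $\AF^\cC$ have coordinates $\eps_C$. For $\cN$ nested, let $U_\cN\subset\AF^\cC$ be the open set where $\eps_C$ is invertible for all $C\notin\cN$. Let $U$ be the union of the $U_\cN$. For distinct $a,b\in A$, put
\[
m_{ab}=\prod_{C\in\cC,\ C\ni a,b}\eps_C .
\]

\begin{definition}
Consider tuples $(\eps,w)$ with $\eps\in U$ and $w_{ab}\in\AF^d\setminus0$ for all $a\ne b$. The scheme $\cT(A)$ is the closure, among such tuples, of the locus where all $\eps_C$ are invertible and $m_{ab}w_{ab}=z_a-z_b$ for some points $z_a\in\AF^d$.
\end{definition}

Given a nested set $\cN$, choose a tree $\Gamma$ with vertex set $A$ in which every member of $\cN$ spans a subtree. If an edge $e$ lies on the path from $a$ to $b$, then every member of $\cN$ containing $a$ and $b$ contains $e$. Hence $m_e/m_{ab}$ is regular on $U_\cN$. We claim that over $U_\cN$ the scheme $\cT(A)$ is defined by
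\begin{equation}\label{eq:path}
w_{ab}=\sum_e\frac{m_e}{m_{ab}}\,w_e,
\end{equation}
where $e$ runs over the oriented edges of that path, together with $w_{ba}=-w_{ab}$. Indeed, these equations define an open subscheme of $U_\cN\times(\AF^d)^{|A|-1}$. This scheme is integral, and it agrees with $\cT(A)$ where all $\eps_C$ are invertible.

\subsection{The quotient}
Let $G=G(A)$ be the torus with coordinates $\lambda_C$ for $C\in\cC\cup\{A\}$. Put $\mu_C=\prod_{D\supseteq C}\lambda_D$, where $D$ runs over $\cC\cup\{A\}$. Then $G$ acts on $\cT(A)$ by
\[
\eps_C\mapsto\lambda_C\,\eps_C,\qquad w_{ab}\mapsto\mu_{\{a,b\}}^{-1}\,w_{ab}.
\]

With $\cN$ and $\Gamma$ as above, choose for each $C\in\cN\cup\{A\}$ an edge $e_C\subset C$ that lies in no smaller member of $\cN$, and choose one of the $d$ coordinates of $w_{e_C}$. The weights of these coordinates and of the $\eps_D$ with $D\notin\cN$ form a basis of the character lattice of $G$, by triangularity. So the open set where all these functions are invertible is $G\times\Sigma$, where $\Sigma$ is the locus where they equal $1$. We call $\Sigma$ a \defn{slice of type $\cN$}. By \eqref{eq:path}, it is open in an affine space that has the $\eps_C$, $C\in\cN$, among its coordinates.

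The open sets $G\times\Sigma$ cover $\cT(A)$. Therefore $T(A)=\cT(A)/G$ is a smooth scheme of finite type over $\ZZ$, covered by slices, and $\cT(A)$ is a $G$-torsor over it. The dense open set where all $\eps_C$ are invertible parameterizes configurations in $\AF^d$ up to translation and scaling.

\begin{lemma}\label{lem:projective}
The scheme $T(A)$ is projective over $\ZZ$.
\end{lemma}

\begin{proof}
For properness, it suffices to check the valuative criterion when the generic point lies in the dense open set \cite[Tag 0894]{Stacks}. Let $R$ be a valuation ring with fraction field $K$, and let $(z_a)$ be a configuration in $K^d$. Write $\val$ for the least valuation of the coordinates of a vector.

An extension to $R$ is a factorization $z_a-z_b=t\,m_{ab}w_{ab}$, taken up to $G(R)$. Here $t\in K^\times$, the $\eps_C$ are nonzero elements of $R$ whose non-units are indexed by a nested set, and $\val w_{ab}=0$. Such factorizations correspond to expressions
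\[
\val(z_a-z_b)=\val t+\sum_{C\ni a,b}\val\eps_C
\]
with nonnegative $\val\eps_C$ of nested support. By the ultrametric inequality there is exactly one. Its support consists of the clusters that are balls, and $\val\eps_C$ is the jump in valuation between $C$ and the next larger ball. Thus $T(A)$ is proper.

For $C\in\cC\cup\{A\}$, consider the tuple
\[
\Bigl(w_{ab}\prod_{D\ni a,b,\ D\not\supseteq C}\eps_D\Bigr)_{a\ne b\in C}.
\]
All its entries have weight $\mu_C^{-1}$. It is nowhere zero: for any nested $\cN$, there is a pair $a,b\in C$ such that every member of $\cN$ containing $a$ and $b$ contains $C$. These tuples therefore map $T(A)$ to a product of projective spaces.

On the stratum where exactly the $\eps_C$ with $C\in\cN$ vanish, normalize the other $\eps_D$ to $1$. The tuple for $C\in\cN\cup\{A\}$ then records, up to a common scalar, the $w_{ab}$ for which $C$ is the smallest member of $\cN\cup\{A\}$ containing $a$ and $b$. The remaining torus rescales these groups of vectors independently, so the map is injective on the geometric points of each stratum. Being proper and quasi-finite, it is finite.
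\end{proof}

\subsection{Insertion}\label{sec:insertion}
Fix a cluster $B$. The other clusters of $A$ are of three kinds:
\begin{itemize}
\item the \defn{inner} ones, contained in $B$, which are the clusters of $B$;
\item the \defn{outer} ones, disjoint from $B$ or containing it, which correspond bijectively to the clusters of $A/B$;
\item the \defn{crossing} ones, which overlap $B$.
\end{itemize}
Define a morphism
\begin{equation}\label{eq:insertion}
\cT(A/B)\times\cT(B)\to\cT(A)
\end{equation}
as follows. Set $\eps_B=0$, set $\eps_C=1$ for crossing $C$, and copy $\eps_C$ from the appropriate factor for inner and outer $C$. Copy $w_{ab}$ from the second factor if $a,b\in B$, and from the first otherwise.

To see that this lands in $\cT(A)$, apply \eqref{eq:path} with $B\in\cN$. If $a,b\in B$, it becomes the equation for $\cT(B)$. Otherwise, the edges inside $B$ have coefficients divisible by $\eps_B$, and the remaining terms give the equation for $\cT(A/B)$ and the tree $\Gamma/B$.

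\subsection{Directions}
Give $\cT(A)$ the log structure generated by the $\eps_C$ and a phantom $t$ of weight $\lambda_A$. It descends to a projective log scheme $F(A)$ with underlying scheme $T(A)$. A point of $\KN(F(A))$ is a $G(\CC)$-orbit of tuples $(\eps,w,\theta,(\theta_C))$, where $\theta,\theta_C\in S^1$ and $\theta_C=\arg\eps_C$ whenever $\eps_C\ne0$. The slices show that $\KN(F(A))$ is a compact manifold with corners. Its interior is $\Conf_A(\CC^d)/(\RR_{>0}\ltimes\CC^d)$, via $z_a-z_b=\theta\,m_{ab}w_{ab}$.

The \defn{Kontsevich space} $K_n(A)$ is the closure of the image of $\Conf_A(\RR^n)$ in a product of spheres under the directions $u_{ab}=(z_a-z_b)/|z_a-z_b|$. We use the following facts \cite[\S4]{Sin}.
\begin{itemize}
\item The map $\Conf_A(\RR^n)\to K_n(A)$ is a homotopy equivalence.
\item The spaces $K_n(A)$ form an operad. The composition $\circ_B$ copies $u_{ab}$ from $K_n(B)$ if $a,b\in B$, and from $K_n(A/B)$ otherwise.
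\end{itemize}
Taking directions is thus an equivariant weak equivalence from the Fulton--MacPherson operad to $K_n$. By \cite{Sal}, it follows that $K_n$ is $SO(n)$-equivariantly weakly equivalent to the little $n$-disks operad.

\begin{lemma}\label{lem:kappa}
The formula
\[
u_{ab}=\theta\prod_{C\ni a,b}\theta_C\cdot\frac{w_{ab}}{|w_{ab}|}
\]
defines a homotopy equivalence $\kappa\colon\KN(F(A))\to K_{2d}(A)$.
\end{lemma}

\begin{proof}
The formula is continuous and $G(\CC)$-invariant, and on the interior it gives the direction of $z_a-z_b$. Hence $\kappa$ lands in $K_{2d}(A)$. The maps from the interior to the source and to the target are both homotopy equivalences.
\end{proof}

\section{A logarithmic interval}\label{sec:interval}

\subsection{Construction}
In $\ZZ^3$, put $v=(0,1,0)$ and
\[
v_0=(0,0,-1),\quad v_1=(1,0,0),\quad v_2=(1,1,1),\quad v_3=(1,1,2),\quad v_4=(0,0,1).
\]
The cones $\langle v_{j-1},v_j,v\rangle$ for $j=1,\dots,4$ are unimodular. They form a fan, as one sees by projecting along $v$. Let $V$ be the associated toric threefold over $\ZZ$, with toric divisors $D_0,\dots,D_4$ and $D$ corresponding to $v_0,\dots,v_4$ and $v$. Let $t',t'',s$ be the characters given by the three coordinates of $\ZZ^3$.

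\begin{definition}
The \defn{logarithmic interval} $I$ is the reduced subscheme
\[
(D_1\cap D)\cup(D_2\cap D)\cup D_3\subset V,
\]
with the log structure pulled back from the divisor $D+D_0+D_1+D_2+D_3$.
\end{definition}

Note that $D_4$ is omitted from the log structure. On the $j$th chart $V_j\cong\AF^3$, let $\xi,\eta,x$ be the coordinates dual to $v_{j-1},v_j,v$. The following table describes $I$ and defines a function $\eps\colon I\to\AF^1$.
\[
\begin{array}{c|ccc|c|c|c}
 & t' & t'' & s & \text{equations of }I & \text{log coordinates} & \eps\\ \hline
V_1 & \eta & x & \xi^{-1} & \eta=x=0 & \xi,\eta,x & 0\\
V_2 & \xi\eta & \eta x & \eta & \xi\eta=x=0 & \xi,\eta,x & 0\\
V_3 & \xi\eta & \xi\eta x & \xi\eta^2 & \xi\eta=\eta x=0 & \xi,\eta,x & x\\
V_4 & \xi & \xi x & \xi^2\eta & \xi=0 & \xi,x & x
\end{array}
\]
The function $\eps$ is well defined, since $x=t''/t'$ on both $V_3$ and $V_4$, and $x$ vanishes on $I\cap V_2\cap V_3$.

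The component $D_3$ is $\AF^1\times\PP^1$, with $\eps$ as the first coordinate. The other two components form a chain of two projective lines, attached to $D_3$ at a point where $\eps=0$.

The torus $H=\Gm^2$ acts on $I$ by rescaling $t'$ and $t''$ and fixing $s$. We put
\[
q=t''/t'\in\Gamma(I,\cM^\gp).
\]
The function $\eps$ has the same weight as $q$.

\subsection{Properties}

\begin{lemma}\label{lem:interval}
The following statements hold.
\begin{enumerate}
\item The sections $t'$ and $t''$ are phantoms. Where $\eps$ is invertible, we have $q=\eps$.
\item The morphism $\eps$ is projective, with an $H$-linearized relatively ample line bundle.
\item There is a morphism $\iota\colon\logpt\to I$ with $t'=t''=t$ and $\eps=1$, equivariant for the diagonal $\Gm\subset H$.
\item There is an $H$-equivariant morphism $\gamma\colon\logpt\times\logpt\to I$ with $\eps=0$, under which $t'$ and $t''$ pull back to the coordinates $t_1$ and $t_2$ of the two factors.
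\item Let $\theta',\theta\in S^1$ and $c\in\CC$, with $\theta=\arg c$ if $c\ne0$. Then the subspace of $\KN(I)$ where $(\arg t',\arg q,\eps)=(\theta',\theta,c)$ is a closed disk.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off from the table.

For (2), the characters $s$, $s/t'$ and $s/t'^2$ extend to morphisms $V\to\PP^1$. Together with $\eps$, they give an equivariant map $I\to\AF^1\times(\PP^1)^3$. It is a closed embedding on each of the three components, hence finite.

For (3), take $(\xi,\eta,x)=(t,0,1)$ in $V_4$. For (4), take $(\xi,\eta,x)=(1,t_1,t_2)$ in $V_1$.

For (5), the conditions fix $\arg t'$ and $\arg t''$. Over $V_1$, $V_2$ and $V_3$, a point of $\KN(I)$ is given by the moduli and arguments of $\xi,\eta,x$. The three arguments are equivalent to those of $t',t'',s$, so only $\arg s$ remains free. The moduli range over the nonnegative points of the fibre $\eps^{-1}(|c|)$. This fibre is a chain of three lines if $c=0$ and a single line otherwise, so its nonnegative points form a closed interval.

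The end of this interval on $D_4$ is seen only in $V_4$. There $\eta$ is not a log coordinate, and it ranges freely over $\CC$. The subspace is therefore a cylinder $[0,1]\times S^1$ with one boundary circle collapsed.
\end{proof}

Given phantoms $\tau,\tau'$ on a log scheme $S$, we write $\iota(\tau)$ and $\gamma(\tau,\tau')$ for the resulting morphisms $S\to I$.

\begin{remark}
The ratio $q$ is not a section of $\cM$ at the image of $\gamma$, and $\eps$ is not the function associated with $q$ there. The two extra lines are what allow $\eps$ and $q$ to part company. On an irreducible scheme they would agree everywhere, since they agree where $\eps\neq0$.
\end{remark}

\section{The little disks operad}\label{sec:operad}

\subsection{The spaces of operations}
Let $S$ be an fs log scheme. Define $Y(A)(S)$ to be the set of the following data:
\begin{itemize}
\item a point $(\eps,w)$ of $\cT(A)$ with values in the underlying scheme of $S$;
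\item a phantom $t$ on $S$;
\item a morphism $y_C\colon S\to I$ for each cluster $C$.
\end{itemize}
Writing $t'_C,t''_C,q_C$ for the pullbacks of $t',t'',q$ along $y_C$, we require that
\begin{equation}\label{eq:constraint}
\eps\circ y_C=\eps_C\qquad\text{and}\qquad t'_C=\tau_C:=t\prod_{D\in\cC,\ D\supsetneq C}q_D,
\end{equation}
the second equation holding in $\Gamma(S,\cM^\gp)$. One should think of $t$ as the size of the whole configuration, $t''_C$ as the size of $C$, and $t'_C$ as the size of the cluster enclosing $C$.

\begin{lemma}\label{lem:phantom}
Suppose that $(\eps,w)$, $t$ and the $y_D$ for $D\supsetneq C$ are given, and that these $y_D$ satisfy \eqref{eq:constraint}. Then $\tau_C$ lies in $\cM$ and is a phantom.
\end{lemma}

\begin{proof}
Work near a point of $S$. The clusters $D\supsetneq C$ for which $\eps_D$ vanishes at this point are nested and all contain $C$, so they form a chain. For the other $D\supsetneq C$, the section $q_D=\eps_D$ is a unit.

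If the chain is empty, $\tau_C$ is a unit multiple of $t$. Otherwise, let $P$ be its least element. Then $\tau_C$ is a unit multiple of $t\prod_{D\supseteq P}q_D=t''_P$, which is a phantom by Lemma~\ref{lem:interval}(1).
\end{proof}

The torus $G$ acts on these data. It scales $t$ by $\lambda_A$, and acts on $y_C$ through $(\mu_C/\lambda_C,\mu_C)\in H$. Then $q_C$ has weight $\lambda_C$, so \eqref{eq:constraint} is preserved.

\begin{proposition}\label{prop:spaces}
The functor $Y(A)$ is represented by an fs log scheme, which is a strict $G$-torsor over a log scheme $X_d(A)$. The latter is ideally smooth over $\ZZ$, and its underlying scheme is reduced and projective.
\end{proposition}

\begin{proof}
Start with $\cT(A)\times\logpt$, and treat the clusters in order of decreasing size. For the cluster $C$, take the fibre product with $I$ over $\logpt\times\AF^1$, where $\AF^1$ has the trivial log structure. The two maps are $(\tau_C,\eps_C)$ and $(t',\eps)$, and the first is a morphism by Lemma~\ref{lem:phantom}. We take these fibre products in the category of all log schemes, and check below that each stage is fs. The last stage then represents $Y(A)$. Its underlying scheme is
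\begin{equation}\label{eq:underlying}
\cT(A)\times_{\AF^\cC}I^\cC .
\end{equation}

Every stage is $G$-equivariant. Over an open set $G\times\Sigma$, it is therefore the product of $G$ with its restriction to the slice $\Sigma$. These restrictions glue to the quotient $X_d(A)$, and it suffices to study them.

Let $\Sigma$ have type $\cN$. Over $\Sigma$ we have $q_D=\eps_D=1$ for $D\notin\cN$. Hence $\tau_C=t''_P$, where $P$ is the smallest member of $\cN$ strictly containing $C$, and $\tau_C=t$ if there is no such member. Consequently
\[
X_d(A)|_\Sigma=\Sigma\times_{\AF^\cN}Z,
\]
where $Z$ is an iterated fibre product over $\logpt$. It is built from $\logpt$, a copy of $I$ for each $C\in\cN$, and a copy of the fibre $\eps^{-1}(1)\subset I$ for each $C\notin\cN$. Since $\Sigma\to\AF^\cN$ is smooth, the projection to $Z$ is strict and smooth. The same description applies at each intermediate stage.

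We show by induction that each stage of $Z$ is covered by open sets
\[
\Spec(M\to\ZZ[M]/(J))\times\AF^r,
\]
where $M$ is fs and $J$ is an ideal containing $t$ and all the $t''_C$ introduced so far. For the next step, let $m\in J$ be the element $\tau_C$. Choose a chart from the table, with $x=1$ if $C\notin\cN$.

The new monoid $M'$ is obtained from $M$ by adjoining the log coordinates of the chart, subject to the relation $t'=m$. If $t'$ is a single coordinate, then $M'$ is the product of $M$ and a free monoid. Otherwise it is the product of a free monoid and
\[
M_1=\langle M,\xi,\eta\mid\xi\eta=m\rangle.
\]
Every element of $M_1$ has the form $n\xi^j$ or $n\eta^j$ with $n\in M$ and $j\ge0$. It follows that
\[
M_1\cong\{\,n\xi^j\in M^\gp\times\xi^\ZZ \mid n\in M\text{ and }nm^j\in M\,\}.
\]
This is the intersection of two saturated submonoids, so $M'$ is fs. The fibre product is cut out by $J$ and the monomial equations of the chart, and the new $t''_C$ lies in the ideal they generate. In the chart $V_4$, the coordinate $\eta$ contributes a factor $\AF^1$. This completes the induction, and proves ideal smoothness.

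The scheme underlying $Z$ is a product of copies of $I$ and $\PP^1$. It is locally defined by squarefree monomials, so $X_d(A)$ is reduced. Finally, \eqref{eq:underlying} and Lemma~\ref{lem:interval}(2) show that $X_d(A)$ is projective over $T(A)$. We conclude by Lemma~\ref{lem:projective}.
\end{proof}

\subsection{Composition}
Let $B$ be a cluster of $A$. Take $S$-points of $Y(A/B)$ and $Y(B)$, and call their phantoms $t$ and $\tilde t$. We define a point of $Y(A)$ as follows. Its component in $\cT(A)$ is given by \eqref{eq:insertion}, and its phantom is $t$. The $y_C$ are defined in order of decreasing size by
\begin{equation}\label{eq:composition}
y_C=\begin{cases}
\text{the corresponding point for }A/B & \text{if $C$ is outer},\\
\iota(\tau_C) & \text{if $C$ is crossing},\\
\gamma(\tau_B,\tilde t\,) & \text{if } C=B,\\
\text{the corresponding point for }B & \text{if $C$ is inner}.
\end{cases}
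\end{equation}

\begin{proposition}\label{prop:operad}
This recipe induces ordinary morphisms
\[
\circ_B\colon X_d(A/B)\times X_d(B)\to X_d(A),
\]
which make $X_d$ an operad.
\end{proposition}

\begin{proof}
We first check \eqref{eq:constraint}, by descending induction on $|C|$. At each step $\tau_C$ is a phantom by Lemma~\ref{lem:phantom}, so \eqref{eq:composition} makes sense. The condition on $\eps_C$ is clear in every case.

For crossing $C$, and for $C=B$, the equation $t'_C=\tau_C$ holds by construction. Moreover
\begin{equation}\label{eq:ratios}
q_C=1\quad\text{for crossing }C,\qquad\qquad q_B=\tilde t/\tau_B .
\end{equation}
If $C$ is outer, every cluster containing it is outer or crossing. So $\tau_C$ agrees with its value for $A/B$. If $C$ is inner, the clusters containing it are inner, or crossing, or contain $B$. Hence
\[
\tau_C=\tau_B\,q_B\prod_{C\subsetneq D\subsetneq B}q_D=\tilde t\prod_{C\subsetneq D\subsetneq B}q_D,
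\]
which is its value for $B$. The recipe is natural in $S$, so it defines a morphism $Y(A/B)\times Y(B)\to Y(A)$.

Next, define a homomorphism $G(A/B)\times G(B)\to G(A)$. Copy $\lambda_C$ for inner and outer $C$, set $\lambda_A=\lambda_{A/B}$, and set $\lambda_C=1$ for crossing $C$. Determine $\lambda_B$ by requiring $\mu_B$ to be the character of $G(B)$ that scales $\tilde t$. Then all the copied data keep their weights. The points $\iota(\tau_C)$ and $\gamma(\tau_B,\tilde t\,)$ transform correctly by Lemma~\ref{lem:interval}(3) and (4). The morphism is thus equivariant, and descends to the quotients.

Compatibility with bijections of finite sets is evident. For associativity, let $B$ and $B'$ be distinct clusters that do not overlap, and compose three points along $B$ and $B'$ in either order. Both results have the same $(\eps,w)$ and the same $t$. In both, the points $y_C$ are as follows:
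\begin{itemize}
\item if $C$ overlaps $B$ or $B'$, then $y_C=\iota(\tau_C)$;
\item if $C$ is $B$ or $B'$, then $y_C=\gamma(\tau_C,t_C)$, where $t_C$ is the phantom of the factor inserted at $C$;
\item otherwise, $y_C$ is copied from the factor to which $C$ belongs.
\end{itemize}
Since $\tau_C$ depends only on $t$ and the larger clusters, the two results agree by descending induction.
\end{proof}

\begin{example}
Let $d=1$. In arity two there are no clusters, and $X_1(2)$ is the log point. In arity three, $T(A)$ is $\PP^1$, with one boundary point for each of the three clusters. The scheme $X_1(3)$ has a main component, which is a $(\PP^1)^3$-bundle over $\PP^1$. Over each boundary point, a chain of two further components is attached. The three compositions $\logpt\times\logpt\to X_1(3)$ land in the last components of the three chains.
\end{example}

\subsection{The operad of Kato--Nakayama spaces}
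Keeping $(\eps,w)$ and setting $\theta=\arg t$ and $\theta_C=\arg q_C$ defines a continuous map
\[
\pi\colon\KN(X_d(A))\to\KN(F(A)).
\]
It is well defined because $q_C=\eps_C$ wherever $\eps_C\ne0$, and because the formulas are $G(\CC)$-equivariant.

\begin{proposition}\label{prop:pi}
The map $\pi$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
A point of a Kato--Nakayama space is a complex point together with a character of the stalk of $\cM^\gp$ that extends $\arg$ on units. Group completion commutes with pushouts. Hence $\KN$ takes the fibre products in the proof of Proposition~\ref{prop:spaces} to fibre products.

Over a slice, a point of the fibre of $\pi$ over $(\eps,w,\theta,(\theta_C))$ is therefore a point of $\KN(I)$ for each cluster $C$, subject to
\[
\arg t'=\theta\prod_{D\supsetneq C}\theta_D,\qquad \arg q=\theta_C,\qquad\eps=\eps_C .
\]
The right-hand sides depend only on the given point of $\KN(F(A))$. By Lemma~\ref{lem:interval}(5), the fibre is a product of closed disks.

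Both spaces are compact and metrizable. They are locally semialgebraic, hence locally contractible. The target is connected, and so the source is too. Smale's theorem \cite{Sma} says that a surjection between such spaces, whose fibres are contractible and locally contractible, is a weak homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:spaces} and~\ref{prop:operad} give the operad and prove (1).

By Lemma~\ref{lem:kappa} and Proposition~\ref{prop:pi}, the map $\kappa\pi\colon\KN(X_d(A))\to K_{2d}(A)$ is a weak equivalence. It is given by
\[
u_{ab}=\arg\Bigl(t\prod_{C\ni a,b}q_C\Bigr)\frac{w_{ab}}{|w_{ab}|}.
\]
Evaluate this on a composite along $B$, using \eqref{eq:ratios}. If $a,b\in B$, the product in parentheses is $\tilde t$ times the product over the inner clusters containing $a$ and $b$. Otherwise it is $t$ times the product over the outer ones. The vector $w_{ab}$ is copied from the same factor in each case. So $\kappa\pi$ is a morphism of operads, which proves (2).

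The group $\GL_d$ acts on the vectors $w_{ab}$, fixing all other data. This action commutes with $G$ and with the compositions, and $\kappa\pi$ is $U(d)$-equivariant. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:framed}]
Take the semidirect product $X_d\rtimes\GL_d$, whose spaces are $X_d(A)\times\GL_d^A$. Its Kato--Nakayama operad is $\KN(X_d)\rtimes\GL_d(\CC)$. This contains $\KN(X_d)\rtimes U(d)$ as a weakly equivalent suboperad, and Theorem~\ref{thm:main}(3) applies.
\end{proof}

\begin{remark}
For $d=1$, the log scheme $F(A)$ is the logarithmic Fulton--MacPherson space of \cite{DPP}. The map $\pi$ is induced by the virtual morphism $X_d(A)\to F(A)$ that sends the monoid element $\eps_C$ to $q_C$. Thus virtual morphisms occur in the comparison with the earlier model, but not in the operad itself.
\end{remark}

\section{Obstructions}\label{sec:obstructions}

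\subsection{Deligne--Faltings log schemes}
The idea is that the Arnol'd relation forces an algebraic relation between two units, as in the Castelnuovo--de Franchis argument used by Arapura \cite{Ara}. An ordinary composition map cannot respect this relation.

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}(1)]
Suppose that $P(3)$ is given by a smooth variety $W$, a divisor $\Delta$ and a split vector bundle $E=\bigoplus L_i$. Let $E^\circ\subset E$ be the complement of the preimage of $\Delta$ and of the coordinate hyperplane bundles. Then $E\setminus E^\circ$ is a strict normal crossing divisor, and $P(3)$ is the zero section with the induced log structure.

Every unit $f$ on $E^\circ$ is monomial along the fibres, so it is a global section of $\cM^\gp$. We write $[f]\in H^1(\KN(P(3));\ZZ)$ for the class of $\arg f$. The natural map $E^\circ(\CC)\to\KN(P(3))$ is a homotopy equivalence. The variety $E^\circ$ parameterizes retractions $\cM^\gp\to\cO^\times$ over the locus where $\bM$ has minimal rank. Hence $\mathfrak S_3$ acts on $E^\circ$, compatibly with this equivalence.

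By hypothesis, $H^1(E^\circ;\ZZ)$ has a basis $\omega_{12},\omega_{13},\omega_{23}$, permuted by $\mathfrak S_3$ and satisfying the Arnol'd relation
\[
(\omega_{12}-\omega_{13})(\omega_{23}-\omega_{13})=0 .
\]
Let $\phi\colon P(2)\times P(2)\to P(3)$ be the composition along $\{1,2\}$. For a generator $\omega$ of $H^1(\KN(P(2));\ZZ)$, we have $\phi^*\omega_{12}=1\otimes\omega$ and $\phi^*\omega_{13}=\phi^*\omega_{23}=\omega\otimes1$.

\emph{Step 1: an algebraic relation.} The weight-one part of $H^1(E^\circ;\CC)$ is a sum $H^{1,0}\oplus H^{0,1}$ of conjugate representations of $\mathfrak S_3$. They are isomorphic, since all characters of $\mathfrak S_3$ are real. But $H^1(E^\circ;\CC)$ is multiplicity-free, so the weight-one part vanishes. A smooth compactification of $E^\circ$ therefore has $b_1=0$, and every integral class of degree one on $E^\circ$ is the class of a unit. Choose units $g$ and $h$ with
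\[
[g]=\omega_{12}-\omega_{13},\qquad [h]=\omega_{23}-\omega_{13}.
\]

Global logarithmic forms inject into cohomology \cite[\S3.2]{Del}, so $\mathrm{dlog}\,g\wedge\mathrm{dlog}\,h=0$. Hence $(g,h)$ maps $E^\circ$ into an irreducible curve $Q\subset\Gm^2$. As $[g]$ and $[h]$ are linearly independent, $Q$ is not a coset of a subtorus.

\emph{Step 2: $g$ and $h$ are invertible along the image of $\phi$.} For a complex point $x$ of $P(2)$, the first cohomology of the fibre of $\KN(P(2))$ over $x$ is $\bM_x^\gp$, which we write additively. Let $\omega_x\in\bM_x^\gp$ be the restriction of $\omega$. Put $y=\phi(x_1,x_2)$, and let $\bar g,\bar h\in\bM_y^\gp=\ZZ^r$ be the images of $g$ and $h$. Then
\[
\phi^*\bar g=(-\omega_{x_1},\omega_{x_2}),\qquad\phi^*\bar h=0 .
\]

Call a homomorphism of sharp monoids \emph{local} if it sends nonzero elements to nonzero elements. We claim that if some local homomorphism $\ell\colon\bM_{x_1}\oplus\bM_{x_2}\to\NN$ annihilates $\phi^*\bar g$, then $\bar g=\bar h=0$.

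Let $z_1,\dots,z_r$ be local equations at $y$ for the branches of $E\setminus E^\circ$. Write $g=u\,z^{\bar g}$ and $h=u'z^{\bar h}$, with $u$ and $u'$ invertible at $y$. Since $\phi$ is ordinary, $\phi^*\colon\bM_y\to\bM_{x_1}\oplus\bM_{x_2}$ is local. So the integers $k_i=\ell(\phi^*z_i)$ are positive, and the vector $(k_i)$ is orthogonal to $\bar g$ and $\bar h$. Approach $y$ along an arc with $z_i=c_i\zeta^{k_i}$, where $\zeta\to0$ and $c\in(\CC^\times)^r$ is arbitrary. In the limit we find
\[
\bigl(u(y)\,c^{\bar g},\ u'(y)\,c^{\bar h}\bigr)\in Q\qquad\text{for all }c .
\]
Since $Q$ is not a coset of a subtorus, the claim follows.

Apply the claim first with $x_1=x_2=x$ and $\ell=(\ell_0,\ell_0)$, where $\ell_0\colon\bM_x\to\NN$ is any local homomorphism. This gives $\bar g=0$, so $\omega_x=0$ for every $x$. The hypothesis of the claim then holds for every pair $(x_1,x_2)$. Thus $g$ and $h$ are invertible functions near the image of $\phi$.

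\emph{Step 3: the contradiction.} We now have invertible functions $\phi^*g$ and $\phi^*h$ on the connected scheme underlying $P(2)\times P(2)$, and together they map it to $Q$. As $\phi^*[h]=0$, the function $\phi^*h$ has a continuous logarithm on the Kato--Nakayama space. This logarithm descends to the complex points, because the projection is proper with connected fibres.

A nonconstant unit on an irreducible curve has nonzero winding number around some puncture of its normalization. Hence $\phi^*h$ is constant on complex points. The second projection $Q\to\Gm$ has finite fibres, so $\phi^*g$ is constant as well. This contradicts $\phi^*[g]=1\otimes\omega-\omega\otimes1\ne0$.
\end{proof}

\subsection{Good reduction}
Here we use F.~Cohen's computation \cite{Coh}. For $n\ge2$, the homology operad of the little $n$-disks is generated in arity two, by classes of degrees $0$ and $n-1$. Its Poincar\'e polynomial in arity $k$ is $\prod_{j=1}^{k-1}(1+jz^{n-1})$.

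\begin{proof}[Proof of Theorem~\ref{thm:obstructions}(2)]
Suppose that $P(\CC)$ is weakly equivalent to the little $n$-disks operad, and let $\ell\ne p$ be a prime. For complements of relative normal crossing divisors, specialization identifies the $\ell$-adic cohomology of the geometric special fibre with that of the complex fibre \cite[Th.~finitude, Appendice]{SGA}. This identification is natural and compatible with products. So the special fibres are smooth and geometrically connected, and their homology operad is that of the little $n$-disks.

Choose a power $r$ of $p$ with $P(2)(\FF_r)\ne\varnothing$. By composition, $P(k)(\FF_r)\ne\varnothing$ for all $k\ge2$. Let $\nu$ be the eigenvalue of geometric Frobenius on the line $H^{n-1}(P(2))$. Since the homology operad is generated in arity two, Frobenius acts on $H^{j(n-1)}(P(k))$ by $\nu^j$. As $n-1$ is odd, the trace formula and Poincar\'e duality give
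\[
\#P(k)(\FF_r)=r^{N_k}\prod_{j=1}^{k-1}\Bigl(1-\frac j\nu\Bigr),
\]
where $N_k$ is the dimension of the special fibre of $P(k)$.

The case $k=2$ shows that $\nu$ is rational. Replacing $r$ by $r^2$, we may assume that $\nu>0$. For the least $k$ with $k-1\ge\nu$, the right-hand side is then not positive, a contradiction.
\end{proof}

\subsection{Odd dimensions}
We end with the reduction announced in the introduction. For a log scheme $S$, let $S^{\mathrm{triv}}$ be the open subscheme where its log structure is trivial.

\begin{proposition}\label{prop:odd}
Let $n\ge3$ be odd. Let $P$ be an operad of ideally smooth log schemes of finite type over $\CC$ with ordinary morphisms, such that $\KN(P)$ is weakly equivalent to the little $n$-disks operad. Then $P^{\mathrm{triv}}$ is a suboperad of smooth schemes, and $P^{\mathrm{triv}}(\CC)\to\KN(P)$ is a weak equivalence.
\end{proposition}

\begin{proof}
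The Euler characteristic of $\KN(P(k))$ is $k!$, which is nonzero. The projection from $\KN(P(k))$ to the complex points is proper, and it is a torus bundle over each stratum of an algebraic stratification. Outside $P(k)^{\mathrm{triv}}$, these tori have positive dimension and contribute zero to the Euler characteristic. Hence $P(k)^{\mathrm{triv}}$ is nonempty.

In a chart $\Spec(M\to\CC[M]/(J))$, the trivial locus is dense if $J$ is empty, and is empty otherwise. Since $P(k)$ is connected, the first case holds everywhere, so $P(k)$ is log smooth. Then $P(k)^{\mathrm{triv}}$ is smooth, and $\KN(P(k))$ is a manifold with boundary whose interior is $P(k)^{\mathrm{triv}}(\CC)$ \cite[V.1]{Ogus}. Finally, ordinary morphisms preserve trivial loci.
\end{proof}

\end{document}
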